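\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\Rev}{\mathcal R}
\newcommand{\Hs}{\mathcal H}
\newcommand{\p}{\partial}
\newcommand{\norm}[1]{\left\|#1\right\|}
\renewcommand{\tilde}{\widetilde}

\title[An energy proof of Lipschitz stability]
{An energy proof of low frequency Lipschitz stability for the wave speed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Liu and Oksanen proved that each Fourier mode of $c^{-2}$ depends in a
Lipschitz manner on the Dirichlet-to-Neumann map of $\p_t^2 - c^2 \Delta$,
provided that the wave speed $c$ varies in a class with a common observability
constant. We derive their estimate from the energy identity and Friedrichs'
inequality, without the Blagoveshchenskii identity or pseudoinverses.
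Only one of the two wave speeds being compared has to be observable, and
the other is merely bounded from below. Hence there is no longer any need to
prove that observability is stable under perturbations.
The estimate holds also with the usual $H^1 \to L^2$ norm of the data.
\end{abstract}

\maketitle

\section{Introduction}

Throughout the paper $M \subset \R^n$, $n \ge 2$, is the closure of a bounded
open set with smooth boundary, and $C_+^\infty(M)$ consists of the strictly
positive smooth functions on $M$. By a \emph{source} we mean a function
$f \in C^\infty(\R \times \p M)$ supported in $\{t > 0\}$.
Given a wave speed $c \in C_+^\infty(M)$ and a source $f$, the problem
\begin{align}
\label{eq_wave}
&\p_t^2 u - c^2 \Delta u = 0 && \text{in $\R \times M$},
\\\nonumber& u = f && \text{on $\R \times \p M$},
\\\nonumber& u = 0 && \text{for $t \le 0$},
\end{align}
has a unique solution $u = u^f \in C^\infty(\R \times M)$.
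The boundary measurements are described by the Dirichlet-to-Neumann map
$\Lambda_c f := \p_\nu u^f|_{\R \times \p M}$, where $\nu$ is the Euclidean
exterior unit normal. This map commutes with $\p_t$ and with delays in time.
For $S > 0$ we write $\Upsilon_S := (0,S) \times \p M$.
Restricting to $\Upsilon_S$ gives a bounded operator \cite{Lasiecka1986}
\begin{align*}
\Lambda_{c,S} : H^1_{cc}(\Upsilon_S) \to L^2(\Upsilon_S),
\quad
H^1_{cc}(\Upsilon_S) := \{ f \in H^1(\Upsilon_S);\ f|_{t=0} = 0 \}.
\end{align*}
The inverse problem is to find $c$ from $\Lambda_{c,S}$.

Liu and Oksanen \cite{Liu2016} showed that the low frequencies of $c^{-2}$ are
determined with Lipschitz stability. They use two identities of
Blagoveshchenskii type to express the Fourier transform of $c^{-2}$ through the
pseudoinverse of an operator built from the data, and then apply a
perturbation theorem for pseudoinverses. The last step requires an
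observability constant that is uniform in the wave speed, and they devote a
section to obtaining such a constant from a Carleman estimate.

The proof given here is a comparison of two energy balances.
If $\phi$ is harmonic, then $t\phi(x)$ solves the wave equation for every
wave speed, and its kinetic energy is $\int c^{-2} \phi^2 dx$.
We choose a source that cancels this solution when the speed is $c$, and apply
the same source when the speed is $\tilde c$. Then
$\int (\tilde c^{-2} - c^{-2}) \phi^2 dx$ equals a boundary term plus the
energy left over in the second medium. After one differentiation in time the
initial energy no longer depends on the speed, so the leftover energy of the
time derivative is a boundary term alone. Friedrichs' inequality bounds the
first leftover energy by the second. No control problem is solved for
$\tilde c$.

\subsection{Statement of the main results}

We say that $c$ is \emph{observable in time $T > 0$} if, for some
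$C_{obs} > 0$, the inequality
\begin{align}
\label{observability}
\norm{z(T)}_{H_0^1(M)} + \norm{\p_t z(T)}_{L^2(M)}
\le C_{obs} \norm{\p_\nu z}_{L^2(\Upsilon_T)}
\end{align}
holds for all finite energy solutions of
\begin{align}
\label{eq_free}
\p_t^2 z - c^2 \Delta z = 0 \quad \text{in $\R \times M$},
\qquad z = 0 \quad \text{on $\R \times \p M$}.
\end{align}
For $q \in C^\infty(M)$ we set $\F(q)(\xi) := \int_M e^{-i\xi \cdot x} q(x) dx$,
and we fix $R > 0$ such that $M \subset B(0,R)$.

\begin{theorem}
\label{thm_usual}
Let $c \in C_+^\infty(M)$ be observable in time $T$, and let $S > T$ and
$\epsilon > 0$. There is $C > 0$, depending only on
$M$, $T$, $S$, $c$, $\epsilon$ and $C_{obs}$, such that
\begin{align*}
|\F(\tilde c^{-2} - c^{-2})(\xi)|
\le C e^{2R|\xi|}
\norm{\Lambda_{\tilde c, S} - \Lambda_{c,S}}
_{H^1_{cc}(\Upsilon_S) \to L^2(\Upsilon_S)}
\end{align*}
for all $\xi \in \R^n$ and all $\tilde c \in C_+^\infty(M)$ with
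$\tilde c \ge \epsilon$.
\end{theorem}

A different norm is used in \cite{Liu2016}. To define it, write
$D := \Lambda_{\tilde c} - \Lambda_c$ and
$D_S := \Lambda_{\tilde c,S} - \Lambda_{c,S}$.
Let $\Theta$ extend functions on $\Upsilon_T$ by zero to $\Upsilon_{2T}$, and
for $0 < t < T$ put
\begin{align*}
\Rev h(t) := h(T-t), \qquad Jh(t) := \frac12 \int_t^{2T-t} h(s) ds.
\end{align*}
With $K := \Rev D_T \Rev J \Theta - J D_{2T} \Theta$, acting on
$C_0^\infty(\Upsilon_T)$, the norm is
\begin{align*}
\norm{D_{2T}}_* := \norm{K}_{L^2(\Upsilon_T) \to L^2(\Upsilon_T)}
+ \norm{D_T}_{H^1_{cc}(\Upsilon_T) \to L^2(\Upsilon_T)}.
\end{align*}

\begin{theorem}
\label{thm_main}
Let $c \in C_+^\infty(M)$ be observable in time $T$, and let $\epsilon > 0$.
There is $C > 0$, depending only on $M$, $T$, $c$, $\epsilon$ and $C_{obs}$,
such that
\begin{align*}
|\F(\tilde c^{-2} - c^{-2})(\xi)|
\le C e^{2R|\xi|} \norm{\Lambda_{\tilde c, 2T} - \Lambda_{c,2T}}_*
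\end{align*}
for all $\xi \in \R^n$ and all $\tilde c \in C_+^\infty(M)$ with
$\tilde c \ge \epsilon$.
\end{theorem}

The main theorem of Liu and Oksanen \cite[Theorem 2]{Liu2016} is the special
case where $c$ and $\tilde c$ lie in a set $U$ whose members are all bounded
from below by $\epsilon$ and all satisfy \eqref{observability} with the same
$T$ and $C_{obs}$. The condition $n \ge 2$ is implicit there, as their proof
uses a vector $\eta \perp \xi$ with $|\eta| = |\xi|$.

Suppose that $M$ carries a $C^3$ function that has no critical points and is
strictly convex for the metric $c^{-2}dx^2$. Then the single speed $c$ is
observable for large $T$ by the earlier work of Triggiani and Yao
\cite{Triggiani2002}. Theorem \ref{thm_main} therefore gives also the
geometric form of the estimate stated in the abstract of \cite{Liu2016},
and $\tilde c$ need not be bounded in $C^2$ or close to $c$.
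The reconstruction formula and the stable observability theorem of
\cite{Liu2016} are separate results, which we neither use nor reprove.

\subsection{Previous literature}

Boundary controls were introduced into this inverse problem by Belishev
\cite{Belishev1987}. For H\"older stability by geometric optics see
\cite{Stefanov1998, Stefanov2005, Bellassoued2011}, for the geometric meaning
of \eqref{observability} see \cite{Bardos1992}, and for recent estimates on
low Fourier modes in elliptic problems see \cite{Liimatainen2026}.

From \cite{Liu2016} we keep the idea of combining exact controls for harmonic
targets with the harmonic exponentials of Calder\'on \cite{Calderon1980}.
The other close predecessor is the work of Pestov, Bolgova and Kazarina
\cite{Pestov2010}. They observed that the Dirichlet integral of
$u^f(T) - \phi$ is determined by the boundary data when $\phi$ is harmonic,
and used this with Friedrichs' inequality to find approximate controls.
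Identity \eqref{balance_2} below is akin to their observation.
Filippas and Oksanen \cite{Filippas2025} transfer an approximate control from
one potential to another by comparing quadratic functionals, using the
controllability of both equations. Two-sided energy inequalities such as
\eqref{key} are familiar in the inverse conductivity problem \cite{Kang1997}.

Our control comes from Lions' Hilbert uniqueness method \cite{Lions1988}.
Inserting a time cutoff in that method to gain smoothness is an idea from
\cite{Dehman2009, Ervedoza2010}, and smooth controls for a known background
were applied to a linearized inverse problem in \cite{Oksanen2022}.
We do not need the regularity theorems of these papers, because our target is
affine in time and the control can simply be mollified.
The only results used without proof are elliptic regularity and the
well-posedness of the direct problem.

\section{An energy method}
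\label{sec_energy}

In this section all functions are real valued, $S > 0$ is fixed, and
$(\cdot,\cdot)$ is the inner product of $L^2(\Upsilon_S)$.
We write $\rho := c^{-2}$, and a tilde marks the objects associated with
$\tilde c$. If $\tilde c \ge \epsilon$, then Friedrichs' inequality gives
\begin{align}
\label{friedrichs}
\int_M \tilde\rho\, w^2 dx \le \kappa \int_M |\nabla w|^2 dx,
\quad w \in H_0^1(M),
\end{align}
with $\kappa$ depending only on $M$ and $\epsilon$.
The stability estimates rest on the following inequality.

\begin{theorem}
\label{thm_energy}
Let $c, \tilde c \in C_+^\infty(M)$ with $\tilde c \ge \epsilon$, and let
$\phi \in C^\infty(M)$ be harmonic. Suppose that a source $f$ satisfies,
for some $m \in \R$,
\begin{align}
\label{target}
u^f(t) = (t-m)\phi, \quad t \ge S.
\end{align}
Then
\begin{align}
\label{key}
0 \le \int_M (\tilde\rho - \rho) \phi^2 dx + 2 (Df, \p_t f - \phi)
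\le 2 \kappa\, (D \p_t f, \p_t^2 f).
\end{align}
\end{theorem}

We prove this first and then construct $f$.

\subsection{Energy identities}

Define the energy
\begin{align*}
E(v,t) := \int_M \big( \rho\, |\p_t v(t)|^2 + |\nabla v(t)|^2 \big) dx.
\end{align*}
For a smooth solution of $\rho\, \p_t^2 v = \Delta v$, multiplication by
$2\p_t v$ and integration by parts give
\begin{align}
\label{energy}
E(v,S) - E(v,0) = 2 (\p_\nu v, \p_t v).
\end{align}

\begin{proof}[Proof of Theorem \ref{thm_energy}]
As $\phi$ is harmonic, the functions
\begin{align*}
v := u^f - (t-m)\phi, \qquad \tilde v := \tilde u^f - (t-m)\phi
\end{align*}
solve the wave equations with speeds $c$ and $\tilde c$, respectively.
Both equal $-(t-m)\phi$ for $t \le 0$, both have the boundary values
$f - (t-m)\phi$, and $\p_\nu \tilde v - \p_\nu v = Df$.
Moreover, $v = 0$ for $t \ge S$.
Subtracting \eqref{energy} from its analogue for $\tilde v$ we obtain
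\begin{align}
\label{balance_1}
\tilde E(\tilde v, S)
= \int_M (\tilde\rho - \rho) \phi^2 dx + 2 (Df, \p_t f - \phi).
\end{align}
The solutions $\p_t v$ and $\p_t \tilde v$ have the same initial energy
$\int_M |\nabla \phi|^2 dx$, so for them the subtraction gives
\begin{align}
\label{balance_2}
\tilde E(\p_t \tilde v, S) = 2 (D \p_t f, \p_t^2 f).
\end{align}

It remains to show that
$\tilde E(\tilde v, S) \le \kappa \tilde E(\p_t \tilde v, S)$.
At $t = S$ both $\tilde v$ and $\p_t \tilde v$ vanish on $\p M$, since $v$ and
$\p_t v$ do. At this time \eqref{friedrichs} yields
$\int \tilde\rho\, |\p_t \tilde v|^2 \le \kappa \int |\nabla \p_t \tilde v|^2$
and
\begin{align*}
\int_M |\nabla \tilde v|^2
= -\int_M \tilde\rho\, \tilde v\, \p_t^2 \tilde v
\le \Big( \kappa \int_M |\nabla \tilde v|^2 \Big)^{1/2}
\Big( \int_M \tilde\rho\, |\p_t^2 \tilde v|^2 \Big)^{1/2},
\end{align*}
whence
$\int |\nabla \tilde v|^2 \le \kappa \int \tilde\rho\, |\p_t^2 \tilde v|^2$.
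Adding the two bounds completes the proof.
\end{proof}

\subsection{Construction of boundary controls}

Here only the speed $c$ is involved. We use two standard facts about the
direct problem, see \cite{Lasiecka1986}.
First, the finite energy solutions of \eqref{eq_free} form a Hilbert space
$\Hs$ with the norm $E(z,t)^{1/2}$, which is independent of $t$, and
$z \mapsto \p_\nu z$ is bounded from $\Hs$ to $L^2(\Upsilon_S)$.
Second, given initial data in $L^2(M) \times H^{-1}(M)$ and boundary values
$g \in L^2_{loc}([0,\infty) \times \p M)$, the wave equation has a unique
solution $y$ with $(y, \p_t y)$ continuous in $L^2(M) \times H^{-1}(M)$.
It depends continuously on the data and satisfies Green's formula
\begin{align}
\label{green}
\Big[ \int_M \rho\, (z\, \p_t y - y\, \p_t z) dx \Big]_{t=0}^{t=s}
= -\int_{\Upsilon_s} g\, \p_\nu z,
\quad z \in \Hs,\ s > 0,
\end{align}
where the first term is the pairing of $H_0^1(M)$ and $H^{-1}(M)$.
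When the initial data vanish, we extend $y$ by zero to $t<0$ and call it $u^g$.

\begin{lemma}
\label{lem_control}
Let $c$ be observable in time $T < S$. For every harmonic
$\phi \in C^\infty(M)$ there is a source $f$ satisfying \eqref{target} and
\begin{align}
\label{cost}
\norm{f}_{H^1(\Upsilon_S)} + \norm{\p_t f}_{H^1(\Upsilon_S)}
\le C \norm{\phi}_{C^1(M)},
\end{align}
where $C$ depends only on $M$, $T$, $S$, $c$ and $C_{obs}$.
\end{lemma}

\begin{proof}
Let $a := (S-T)/2$, and let $\theta \in C_0^\infty(0,S-a)$ be nonnegative and
equal to one on an interval of length $T$. By \eqref{observability}, the form
$\int_{\Upsilon_S} \theta\, \p_\nu z\, \p_\nu z'$ is an equivalent inner
product on $\Hs$. The Riesz representation theorem gives $z_0 \in \Hs$ with
$\norm{z_0}_\Hs \le C \norm{\phi}_{L^2(M)}$ and
\begin{align*}
\int_{\Upsilon_S} \theta\, \p_\nu z_0\, \p_\nu z
= \int_M \rho\, \phi\, z(0) dx, \quad z \in \Hs.
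\end{align*}
Let $y$ have the initial data $(0,\phi)$ and the boundary values
$\theta \p_\nu z_0$. For $s \ge S-a$ the bracket in \eqref{green} vanishes at
$t = s$ for all $z \in \Hs$, and so $y(s) = 0$.
Now $t\phi - y$ is a solution with zero initial data. Writing
$t_+ := \max(t,0)$, we have shown that
\begin{align*}
u^{g}(t) = t\phi \quad \text{for $t \ge S-a$},
\qquad \text{where } g := t_+ \phi - \theta \p_\nu z_0.
\end{align*}

Choose $\chi \in C_0^\infty(0,a)$ with $\int \chi = 1$, and let
$f := \chi * g$ be the convolution in time. Then $f$ is supported in
$\{t > 0\}$, and $u^f = \chi * u^g$ satisfies \eqref{target} with
$m = \int s \chi(s) ds$.

To see that $f$ is smooth also in $x$, put
$z[\alpha] := \int \alpha(s) z_0(s) ds$ for $\alpha \in C_0^\infty(0,S)$.
Then $z[\alpha] \in H_0^1(M)$ and $\Delta z[\alpha] = \rho\, z[\alpha'']$.
Elliptic regularity and induction on $k \ge 0$ give
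\begin{align*}
\norm{z[\alpha]}_{H^{2k+1}(M)} \le C_k \norm{\alpha}_{C^{2k}} \norm{z_0}_\Hs.
\end{align*}
Since
$f(t) = (\chi * t_+)(t)\, \phi - \p_\nu z[\chi(t - \cdot)\theta]$,
and derivatives in $t$ fall on $\chi$, the function $f$ is smooth and
satisfies \eqref{cost}.
\end{proof}

\section{Stability of the Fourier modes}

\begin{proof}[Proof of Theorem \ref{thm_usual}]
Let $\delta$ be the norm of $D_S : H^1_{cc}(\Upsilon_S) \to L^2(\Upsilon_S)$.
For real harmonic $\phi \in C^\infty(M)$, inserting the source of
Lemma \ref{lem_control} in \eqref{key} gives
\begin{align}
\label{squares}
\Big| \int_M (\tilde\rho - \rho) \phi^2 dx \Big|
\le C \delta \norm{\phi}_{C^1(M)}^2.
\end{align}
This extends to complex harmonic $\phi = \phi_1 + i\phi_2$, because $\phi^2$
is a fixed linear combination of $\phi_1^2$, $\phi_2^2$ and
$(\phi_1 + \phi_2)^2$.

Given $\xi \in \R^n$, take $\eta \perp \xi$ with $|\eta| = |\xi|$. The
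functions $\phi_\pm(x) := e^{(-i\xi \pm \eta) \cdot x/2}$ are harmonic, and
\begin{align*}
4 e^{-i\xi \cdot x} = (\phi_+ + \phi_-)^2 - (\phi_+ - \phi_-)^2.
\end{align*}
With $r := \max_{x \in M} |x| \in (0,R]$ we have
$\norm{\phi_\pm}_{C^1(M)} \le C (1+|\xi|) e^{r|\xi|/2} \le C' e^{r|\xi|}$,
where $C'$ depends only on $M$. The claim follows from \eqref{squares} with
$\phi = \phi_+ \pm \phi_-$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Let $S := 3T/2$ and $\delta_* := \norm{D_{2T}}_*$.
Sources are dense in $H^1_{cc}(\Upsilon_S)$, so by Theorem \ref{thm_usual} it
is enough to show that every source $f$ satisfies
\begin{align}
\label{comparison}
\norm{Df}_{L^2(\Upsilon_S)} \le C \delta_* \norm{f}_{H^1(\Upsilon_S)},
\end{align}
with $C$ depending only on $T$. By a partition of unity in time we may assume
that either $f$ is supported in $\{t > T/2\}$ or
$f \in C_0^\infty(\Upsilon_T)$.
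In the first case \eqref{comparison} is the bound for $D_T$, translated by
$T/2$. In the second case $2J\Theta \p_t f = -f$ and
$2 J D_{2T} \Theta \p_t f(t) = Df(2T-t) - Df(t)$. The definition of $K$ then
reads
\begin{align*}
Df(2T-t) = \big( D_T f - \Rev D_T \Rev f - 2 K \p_t f \big)(t),
\quad 0 < t < T.
\end{align*}
Thus the $L^2$ norm of $Df$ is at most $2\delta_* \norm{f}_{H^1(\Upsilon_T)}$
on $(T,2T) \times \p M$. It is at most $\delta_* \norm{f}_{H^1(\Upsilon_T)}$ on
$\Upsilon_T$, and \eqref{comparison} follows.
\end{proof}

\end{document}
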